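\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\sub}[1]{\par\medskip\noindent\textbf{#1.} }
\newenvironment{state}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newcommand{\CC}{\mathbf C}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\HH}{\mathbf H}
\newcommand{\bw}{\mathbf w}
\newcommand{\bc}{\mathbf c}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Lie}{Lie}

\title[Almost characters of disconnected groups]{On almost characters of disconnected reductive groups over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Introduction}

Consider a connected reductive group $G$ with Frobenius map $F$ and Weyl group $W$, together with a quasisemisimple automorphism $\sigma$ of finite order commuting with $F$. For $w$ in the fixed subgroup $\dot W=W^\sigma$, the group $G^F\rtimes\langle\sigma\rangle$ acts on the variety $X_w$ of Deligne and Lusztig \cite{DL1}. The resulting functions on the coset $G^F\sigma$ were studied by Digne and Michel \cite{DM2} and by Malle \cite{Ma}. Averaging them against the irreducible characters of $\dot W$ gives the almost characters $\dot R_E$. In \cite[Theorem 2.4]{L3}, Lusztig expressed each intersection cohomology group of $\bar X_w$ in terms of the $\dot R_E$, and proved Malle's conjecture that each $\dot R_E$ involves only one family of unipotent representations. We give a simpler proof of both statements, in the same generality (see 2.2).

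The first proof runs as follows. Counting points on the $X_w$ defines a linear form $\tau$ on the Hecke algebra of $\dot W$ over $\CC(v)$. This algebra contains a copy of the finite group $\dot W$, and the formula to be proved says that the values of $\tau$ on that copy do not depend on $v$. These values are polynomials in $v$, because a rational matrix of finite order has integral trace. By Poincar\'e duality they are also polynomials in $v^{-1}$. So they are constants. The argument applies equally to the varieties attached to sequences in $\dot W$. Malle's conjecture follows by applying the formula for sequences of length two, once with $\sigma$ and once without, and then using duality.

This removes from the proof in \cite{L3} the Shintani descent, the determination of the eigenvalues of Frobenius on $\HH^i(\bar X_w)$ and on stalks, the orthogonality and compactness argument, the hard Lefschetz theorem, the leading coefficients of character values, and the comparison between the cells of $\dot W$ and those of $W$. What we quote is stated in \S1, and is also used in \cite{L3}. It includes two results needed to formulate the theorem: the homomorphism which defines the Hecke algebra modules, and the partition into families for connected $G$. The proof of the first statement does not use the connected case \cite[3.8(ii)]{L1}, and so reproves it.

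Several ideas below come from earlier work. The interpretation of point counts on $X_w$ as traces of Hecke operators is found in \cite{As}, \cite{DM1} and \cite[Ch.~2]{L1}. Varieties attached to sequences appear in \cite{DL1} and \cite{DMR}. Lemma 2.4 is an easy case of Pisot's problem on quotients of recurrent sequences (see \cite{vdP}), proved by the classical dominant root argument. Proposition 2.8 is essentially \cite[2.7]{L3}; our proof is a global variant of the argument by convolution and self-duality in \cite{Sp}. The use of duality to reverse an inequality between cells is taken from \cite[2.19]{L3}. For split connected groups, a different approach to families, through categorical traces, has recently been given by Reeves \cite{Re}.

\smallskip
\emph{Notation.} Varieties are quasiprojective over an algebraic closure of $\mathbf F_q$. Cohomology has coefficients in $\bar\QQ_\ell$ with $\ell\nmid q$, and we identify this field with $\CC$. For $Y$ of pure dimension, $IC(Y)$ is the intersection complex which extends the constant sheaf in degree $0$, and $\HH^i(Y)=H^i(Y,IC(Y))$. An automorphism $g$ acts on cohomology by $(g^{-1})^*$, and a Frobenius map $\phi$ acts by $\phi^*$. We put $\cA=\CC[v,v^{-1}]$. A bar denotes the involution of $\CC(v)$ which conjugates scalars and sends $v$ to $v^{-1}$.

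\section{Preliminaries}

\sub{1.1} We fix a connected reductive group $G$ and the Frobenius map $F$ of an $\mathbf F_q$-structure on it. We write $\cB$ for the flag variety, $\cO_w$ ($w\in W$) for the $G$-orbits on $\cB\times\cB$, $l$ for the length function, $w_0$ for the longest element, and $\nu=l(w_0)=\dim\cB$. We also fix an automorphism $\sigma$ of $G$ which commutes with $F$, satisfies $\sigma^m=1$, and fixes a point $(B,B^*)\in\cO_{w_0}$. Put $\hat G^F=G^F\rtimes\langle\sigma\rangle$, the second factor being cyclic of order $m$.

The maps $F$ and $\sigma$ permute the orbits $\cO_w$ by commuting automorphisms $\delta$ and $\sigma$ of $W$. The group $\dot W=W^\sigma$ is a Weyl group with longest element $w_0$. Its simple reflections are the longest elements of the subgroups generated by the $\sigma$-orbits of simple reflections of $W$, and $l$ is additive on its reduced expressions. We denote its sign character by $\epsilon$.

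The case $\sigma=1$, $m=1$ is allowed. Symbols written without their dot refer to that case.

\sub{1.2} The Hecke algebra $\dot H$ has an $\cA$-basis $(T_w)_{w\in\dot W}$. Its relations are $T_xT_y=T_{xy}$ when $l(xy)=l(x)+l(y)$, and $(T_s+1)(T_s-v^{2l(s)})=0$ for the simple reflections $s$ of $\dot W$. Put $\tilde T_w=v^{-l(w)}T_w$. We have a semilinear ring involution $h\mapsto\bar h$ and $\cA$-algebra automorphisms $\dagger$ and $\delta$, given by
$$\overline{\tilde T_w}=\tilde T_{w^{-1}}^{-1},\qquad \tilde T_w^\dagger=\epsilon(w)\tilde T_{w^{-1}}^{-1},\qquad \delta(\tilde T_w)=\tilde T_{\delta(w)}.$$
The bar involution is unitriangular with respect to length in the basis $(\tilde T_w)$. The Kazhdan--Lusztig basis \cite{KL}, \cite[\S5]{L2} is characterized by
\begin{equation}\tag{a}
\overline{\dot c_w}=\dot c_w,\qquad \dot c_w\in\tilde T_w+\sum_{y\in\dot W}v^{-1}\CC[v^{-1}]\,\tilde T_y.
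\end{equation}
(Uniqueness holds with complex coefficients too, by unitriangularity.) The polynomials $\dot P_{y,w}$ are defined by $v^{l(w)}\dot c_w=\sum_y\dot P_{y,w}(v^2)T_y$.

\sub{1.3} The modules which occur in \cite[2.4]{L3} are defined through an $\cA$-algebra homomorphism $\psi:\dot H\to\cA[\dot W]$. It is the homomorphism to the asymptotic ring \cite[\S16, 18.9]{L2}, followed by the inverse of its specialization at $v=1$. We need only the following properties.

\smallskip
(a) \emph{$\psi(T_w)$ has coefficients in $\QQ[v,v^{-1}]$ and equals $w$ at $v=1$. Moreover, $\psi$ commutes with $\delta$ and with the bar, which acts on $\cA[\dot W]$ through the coefficients.}
\smallskip

\noindent These are visible in the definition: $\psi$ depends only on $(\dot W,l)$, and the coefficients of $\psi(\dot c_w^\dagger)$ are rational combinations of the structure constants of the basis $(\dot c_w)$, which are bar-invariant. By (a), $\det\psi$ equals $1$ at $v=1$. Hence $\psi$ becomes an isomorphism over $\CC(v)$.

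The irreducible representations $E$ of $\dot W$ over $\QQ$ are absolutely irreducible. We let $\dot H$ act on $E_v=\CC(v)\otimes E$ through $\psi$; this is the module $E_{v^2}$ of \cite{L3}, with scalars extended. Thus
\begin{equation}\tag{b}
\CC(v)\otimes_\cA\dot H=\prod_E\operatorname{End}(E_v).
\end{equation}
The twist of $E_v$ by $\dagger$ is $(E\otimes\epsilon)_v$, as one sees from its character at $v=1$.

Let $\Irr_\delta\dot W$ be the set of $\delta$-stable $E$, up to isomorphism. On each of them we choose a $\QQ$-linear operator $\Delta$ of finite order with $\Delta w=\delta(w)\Delta$, and we extend it linearly to $E_v$. It exists by \cite[3.2]{L1}, since $\delta$ comes from an automorphism of a root system of $\dot W$, and it is unique up to sign. By Clifford theory:

\smallskip
(c) \emph{The real functions $w\mapsto\tr(\Delta w,E)$, $E\in\Irr_\delta\dot W$, form an orthonormal basis of the space of functions $f$ on $\dot W$ with $f(xy)=f(y\delta(x))$.}

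\sub{1.4} For $w\in\dot W$ the group $\hat G^F$ acts on $X_w=\{B'\in\cB;(B',F(B'))\in\cO_w\}$. We regard a $\hat G^F$-module as a function on $G^F\sigma$, by restricting its character. Equality of such functions is the same as equality in the space $[\dot{\mathcal E}]$ of \cite{L3}. Put
$$\dot R_w=\sum_i(-1)^iH^i_c(X_w),\qquad \dot R_E=|\dot W|^{-1}\sum_{w\in\dot W}\tr(\Delta w,E)\dot R_w\quad(E\in\Irr_\delta\dot W).$$
For each $\sigma$-stable irreducible representation $\rho$ of $G^F$ choose an extension $\dot\rho$ to $\hat G^F$. The functions $\dot\rho$ on $G^F\sigma$ are linearly independent. The function given by any $\hat G^F$-module is a combination of those $\dot\rho$ for which $\rho$ occurs in the module. We write $(\dot\rho:f)$ for the coefficient of $\dot\rho$ in $f$. Only unipotent $\rho$ contribute to $\dot R_E$.

\sub{1.5} Here $\sigma=1$. Let $\le_{LR}$ be the two-sided preorder on $W$ of \cite{KL}; a product $c_wc_y$ involves only $c_z$ with $z\le_{LR}w$. Each $E_v$ occurs in the subquotient of $\CC(v)\otimes H$ with basis $(c_z)_{z\in\bc}$ for a unique two-sided cell $\bc=\bc(E)$. Hence:

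\smallskip
(a) \emph{If $c_wE_v\ne0$, then $\bc(E)\le_{LR}w$.}
\smallskip

\noindent From \cite[3.3]{KL} and \cite[5.14]{L1} we have:

\smallskip
(b) \emph{The map $w\mapsto ww_0$ reverses $\le_{LR}$, and $\bc(E\otimes\epsilon)=\bc(E)w_0$.}
\smallskip

\noindent Families are defined by the next result \cite[4.23, 6.17]{L1}.

\smallskip
(c) \emph{Let $\rho$ be a unipotent representation of $G^F$. There are $E\in\Irr_\delta W$ with $(\rho:R_E)\ne0$, and they all have the same cell $\bc(E)$.}
\smallskip

\noindent We denote this cell by $\bc(\rho)$. In \cite{L3} it is written $\underline\rho^*$.

\sub{1.6} Let $\rho\mapsto\rho^\vee$ be the involution of the set of unipotent representations given by Alvis--Curtis duality. By \cite{DL2} for $\sigma=1$, and by \cite[\S3]{DM2} in general, there is a linear operator on the class functions on $G^F\sigma$ which takes $\dot\rho$ to a nonzero multiple of an extension of $\rho^\vee$, and $\dot R_w$ to $\epsilon(w)\dot R_w$. It therefore takes $\dot R_E$ to $\pm\dot R_{E\otimes\epsilon}$, so that
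\begin{equation}\tag{a}
(\dot\rho:\dot R_E)\ne0\implies(\dot\rho^\vee:\dot R_{E\otimes\epsilon})\ne0.
\end{equation}
For $\sigma=1$, this and 1.5(b) give $\bc(\rho^\vee)=\bc(\rho)w_0$.

\sub{1.7} Choose an even $d>0$ such that $\phi=F^d$ acts trivially on $W$ and fixes $B$ and $B^*$. Put $u=q^{d/2}\in\ZZ$. A \emph{Weil number of weight} $j\in\ZZ$ is an algebraic number all of whose conjugates have absolute value $u^j$. Let $Y$ be a variety over $\mathbf F_{q^d}$, with Frobenius map $\phi$. Besides the Grothendieck trace formula, we use the following general facts \cite[3.3]{De}, \cite{BBD}.

\smallskip
(a) \emph{The eigenvalues of $\phi$ on $H^i_c(Y)$ are Weil numbers.}

(b) \emph{If $Y$ has pure dimension, the eigenvalues of $\phi$ on the stalk of $\cH^iIC(Y)$ at a rational point are Weil numbers of weight $\le i$.}

(c) \emph{If $Y$ is projective of pure dimension $n$, the eigenvalues of $\phi$ on $\HH^i(Y)$ are Weil numbers of weight $i$. Moreover, $\HH^i(Y)$ and $\HH^{2n-i}(Y)$ are dual representations of any finite group acting on $Y$.}

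\section{The main results}

\sub{2.1} For a sequence $\bw=(w_1,\dots,w_k)$ in $\dot W$, with $k\ge1$, put $l(\bw)=\sum_jl(w_j)$ and $\dot c_\bw=\dot c_{w_1}\cdots\dot c_{w_k}$. Define the projective varieties
\begin{align*}
Z_\bw&=\{(B_0,\dots,B_k)\in\cB^{k+1};\ (B_{j-1},B_j)\in\bar\cO_{w_j}\text{ for all }j\},\\
\bar X_\bw&=\{(B_0,\dots,B_k)\in Z_\bw;\ B_k=F(B_0)\}.
\end{align*}
The group $\hat G^F$ acts on $\bar X_\bw$, which has pure dimension $l(\bw)$ by 2.7. For $\bw=(w)$ this variety is the closure of $X_w$, and $v^{l(\bw)}\dot c_\bw=\sum_y\dot P_{y,w}(v^2)T_y$. So the following theorem contains \cite[Theorem 2.4]{L3}.

\begin{state}{Theorem 2.2}
\textup{(i)} For every sequence $\bw$ in $\dot W$ we have, as $\cA$-valued functions on $G^F\sigma$,
$$\sum_i(-1)^i\HH^i(\bar X_\bw)v^i=\sum_{E\in\Irr_\delta\dot W}\tr(\Delta v^{l(\bw)}\dot c_\bw,E_v)\dot R_E.$$

\textup{(ii)} For every $E\in\Irr_\delta\dot W$, all $\rho$ with $(\dot\rho:\dot R_E)\ne0$ have the same two-sided cell $\bc(\rho)$.
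\end{state}

We obtain (i) in 2.9 and (ii) in 2.11.

\sub{2.3} Let $\cR$ be the ring of complex sequences $(f(r))_{r\ge1}$ spanned over $\CC$ by the sequences $r\mapsto\alpha^r$, with $\alpha$ a Weil number. These sequences are linearly independent, even after finitely many terms are dropped. So there is a $\CC$-algebra homomorphism
$$\wt:\cR\to\cA,\qquad(r\mapsto\alpha^r)\mapsto v^j\quad\text{for $\alpha$ of weight $j$}.$$
For $a\in\cA$, it takes the sequence $a(u^r)$ to $a$.

Suppose that $g$ and $\phi$ are commuting operators on a finite-dimensional space $V$, and that the eigenvalues of $\phi$ are Weil numbers. Then $\tr(g\phi^r,V)=\sum_\alpha\tr(g,V_\alpha)\alpha^r$, where the $V_\alpha$ are the generalized eigenspaces of $\phi$. This sequence lies in $\cR$, and its image under $\wt$ is the trace of $g$ on $V$, graded by weight.

\begin{state}{Lemma 2.4}
Let $f\in\cR$ and $0\ne a\in\cA$. If $f(r)/a(u^r)\in\ZZ$ for all large $r$, then $\wt(f)/a\in\CC[v]$.
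\end{state}

Expanding $1/a$ far enough in powers of $v^{-1}$, we can write
$$f(r)/a(u^r)=f_+(r)+\eta(r),$$
where $f_+\in\cR$ involves only weights $\ge0$ and $\eta(r)\to0$. Let $P$ be the product of the minimal polynomials of the Weil numbers in $f_+$, scaled to have integer coefficients. All roots of $P$ have absolute value $\ge1$.

Let $\partial$ be the shift operator on sequences. Since $P(\partial)f_+=0$, the sequence $P(\partial)\eta$ is eventually integral. It tends to $0$, so it vanishes for $r\ge r_0$, say. The sequences on $r\ge r_0$ which tend to $0$ and are killed by $P(\partial)$ form a finite-dimensional $\partial$-stable space. This space is zero, since an eigenvector would be a multiple of $r\mapsto\beta^r$ with $P(\beta)=0$. Hence $f(r)=a(u^r)f_+(r)$ for $r\ge r_0$, and $\wt(f)/a=\wt(f_+)\in\CC[v]$.\qed

\sub{2.5} We consider an element $g\in G^F\sigma$ and a subvariety $S\subset\cB\times\cB$, in either of two cases:

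\smallskip
(I) $g=\sigma$ and $S$ is the point $(B,B^*)$;

(II) $g$ is arbitrary and $S$ is the graph of $F$.
\smallskip

\noindent In both cases $S$ is stable under $g$ and $\phi$. For $r\ge1$, the map $F_r=g^{-1}\phi^r$ is the Frobenius map of a structure on $G$ over the field with $u^{2r}$ elements. It acts on $W$ as $\sigma^{-1}$. Let $\cB_r$ be its finite set of fixed points in $\cB$. Any two of these points have relative position in $\dot W$.

By Iwahori's relations \cite[8.4]{GP}, there is a ring homomorphism $h\mapsto h_r$ from $\dot H$ to the complex matrices indexed by $\cB_r$. It takes $v$ to $u^r$, and $T_y$ to the characteristic function of $\cO_y\cap\cB_r^2$. Put
$$N_h(r)=\sum_{(B',B'')\in S\cap\cB_r^2}h_r(B',B'').$$
For $h=T_y$ this is the number of fixed points of $F_r$ on $S\cap\cO_y$, so
\begin{equation}\tag{a}
N_{T_y}(r)=\sum_i(-1)^i\tr(g\phi^r,H^i_c(S\cap\cO_y)).
\end{equation}
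By 1.7(a), $N_h\in\cR$ for all $h$. We obtain an $\cA$-linear form
$$\tau:\dot H\to\cA,\qquad\tau(h)=\wt(N_h).$$

\sub{2.6} Let $y,w\in\dot W$. The restriction of $\cH^iIC(\bar\cO_w)$ to $\cO_y$ is a constant sheaf, since it is $G$-equivariant and the stabilizers are connected. (It is zero if $\cO_y\not\subset\bar\cO_w$.) All its stalks are thus identified with its space $M^i_{y,w}$ of global sections, on which the connected group $G$ acts trivially. So the alternating trace of $F_r$ on the stalk of $IC(\bar\cO_w)$, at any fixed point in $\cO_y$, is
$$p_{y,w}(r)=\sum_i(-1)^i\tr(\sigma\phi^r,M^i_{y,w}).$$
This does not depend on $g$ or $S$. As $\cO_y$ has a $\phi$-fixed point, 1.7(b) shows that $p_{y,w}\in\cR$. Put
$$b_w=v^{-l(w)}\sum_{y\in\dot W}\wt(p_{y,w})T_y,\qquad b_\bw=b_{w_1}\cdots b_{w_k}.$$
We have $p_{w,w}=1$. For $y\ne w$, the space $M^i_{y,w}$ vanishes unless $i<l(w)-l(y)$, and its weights are at most $i$. Therefore
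\begin{equation}\tag{a}
b_w\in\tilde T_w+\sum_yv^{-1}\CC[v^{-1}]\,\tilde T_y.
\end{equation}

\begin{state}{Proposition 2.7}
In either case of 2.5, let $Y=\{(B_0,\dots,B_k)\in Z_\bw;(B_0,B_k)\in S\}$. Then $Y$ is empty or has pure dimension $n=l(\bw)-\nu+\dim S$, and
\begin{equation}\tag{a}
\sum_i(-1)^i\tr(g,\HH^i(Y))v^i=v^{l(\bw)}\tau(b_\bw).
\end{equation}
Moreover, $v^{\nu-\dim S}\tau(b_\bw)$ is bar-invariant.
\end{state}

Each $\bar\cO_w$ is a locally trivial fibration over $\cB$. Hence $Z_\bw$ has pure dimension $\nu+l(\bw)$, and by the K\"unneth formula $IC(Z_\bw)$ is the tensor product of the inverse images of the $IC(\bar\cO_{w_j})$.

The action map $G\times S\to\cB\times\cB$ has surjective differential, so it is smooth. In case (I) this holds because $\Lie B+\Lie B^*=\Lie G$. In case (II) we have $dF=0$, so the tangent space of $S$ is that of the first factor $\cB$, while $\Lie G$ maps onto that of the second.

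The base change of this map along $Z_\bw\to\cB\times\cB$, $(B_j)\mapsto(B_0,B_k)$, is the action map $G\times Y\to Z_\bw$. The latter is therefore smooth, of relative dimension $\dim G+\dim S-2\nu$. This gives the dimension of $Y$. It also shows that $IC(Z_\bw)$ pulls back to $IC(G\times Y)$, so that $IC(Z_\bw)|_Y=IC(Y)$. These identifications respect $g$ and $\phi$, since they do so on a dense open set.

Now apply the trace formula to $F_r$ on $Y$. Sorting the fixed points by the relative positions $y_j$ of the pairs $(B_{j-1},B_j)$, we get
$$\sum_i(-1)^i\tr(g\phi^r,\HH^i(Y))=\sum_{y_1,\dots,y_k\in\dot W}p_{y_1,w_1}(r)\cdots p_{y_k,w_k}(r)\,N_{T_{y_1}\cdots T_{y_k}}(r).$$
Applying $\wt$ gives (a), by the purity in 1.7(c). By the duality in 1.7(c), $v^{-n}$ times the left side of (a) is bar-invariant.\qed

\begin{state}{Proposition 2.8}
For every $w\in\dot W$ we have $b_w=\dot c_w$.
\end{state}

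By 2.6(a) and 1.2(a), we must show that $\overline{b_w}=b_w$. We use case (I). There $t(h)=v^\nu\tau(h)$ is the coefficient of $\tilde T_{w_0}$ in $h$. By unitriangularity, $t(\bar h)=\overline{t(h)}$. The pairing $t(h'h)$ is nondegenerate: if $y$ has maximal length in the support of $h'$, then $t(h'\tilde T_{y^{-1}w_0})$ is the coefficient of $\tilde T_y$ in $h'$.

Let $s$ be a simple reflection of $\dot W$. It is the longest element of a standard parabolic subgroup of $W$, so $\bar\cO_s$ is smooth. The only $\sigma$-stable orbits in $\bar\cO_s$ are $\cO_s$ and $\cO_1$. Thus $b_s=v^{-l(s)}(T_s+1)$, which is bar-invariant. If $h$ is a product, possibly empty, of such elements $b_s$, then 2.7 gives
$$t(b_wh)=\overline{t(b_wh)}=t(\overline{b_w}\,h).$$
These products span $\dot H$, so $\overline{b_w}=b_w$.\qed

\sub{2.9} \emph{Proof of 2.2(i).} Fix $g\in G^F\sigma$ and use case (II), so that $Y=\bar X_\bw$ and $\dim S=\nu$. Extend $\tau$ linearly over $\CC(v)$. By 2.7 and 2.8, each $\tau(\dot c_w)$ is bar-invariant. Hence
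\begin{equation}\tag{a}
\tau(\bar h)=\overline{\tau(h)}\quad\text{for all }h.
\end{equation}
Since $F$ commutes with $F_r$, it permutes $\cB_r$. Let $\theta_r$ be the permutation matrix with entries $1$ at the places $(F(B'),B')$. Then
\begin{equation}\tag{b}
N_h(r)=\tr(h_r\theta_r),\qquad\theta_rh_r=\delta(h)_r\theta_r.
\end{equation}

For $w\in\dot W$ put $e_w=\psi^{-1}(w)$, and let $a=\det\psi\in\QQ[v,v^{-1}]$. By 1.3(a), the element $ae_w$ has coefficients in $\QQ[v,v^{-1}]$, and
$$\overline{e_w}=e_w,\qquad\delta(e_w)=e_{\delta(w)},\qquad e_w=T_w\ \text{ at }v=1.$$
For large $r$ we have $a(u^r)\ne0$. The matrices $(e_w)_r$ are then defined, have rational entries, and form a finite group normalized by $\theta_r$. So $(e_w)_r\theta_r$ is a rational matrix of finite order. Its trace, which is $N_{ae_w}(r)/a(u^r)$, is therefore an integer.

Lemma 2.4 now gives $\tau(e_w)\in\CC[v]$. By (a), this polynomial is bar-invariant, so it is constant. Its value at $v=1$ is that of $\tau(T_w)$, which is $\dot R_w(g)$ by 2.5(a). Thus
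\begin{equation}\tag{c}
\tau(e_w)=\dot R_w(g).
\end{equation}

By (b) we have $\tau(hh')=\tau(h'\delta(h))$, so 1.3(c) applies to the function $w\mapsto\tau(e_w)$. By (c), its coefficients in that orthonormal basis are the numbers $\dot R_E(g)$. Since $e_w$ acts on $E_v$ as $w$, this says that
$$\tau(h)=\sum_{E\in\Irr_\delta\dot W}\tr(\Delta h,E_v)\dot R_E(g)$$
for $h=e_w$. By linearity it holds for all $h$. Take $h=v^{l(\bw)}\dot c_\bw$ and use 2.7(a) and 2.8.\qed

\begin{state}{Proposition 2.10}
Let $E\in\Irr_\delta\dot W$ and $w\in\dot W$. If $(\dot\rho:\dot R_E)\ne0$ and $\dot c_wE_v\ne0$, then $\bc(\rho)\le_{LR}w$ in $W$.
\end{state}

By 1.3(b), the linear form
$$h\mapsto\sum_{E'\in\Irr_\delta\dot W}\tr(\Delta\dot c_wh,E'_v)(\dot\rho:\dot R_{E'})$$
is nonzero on the factor $\operatorname{End}(E_v)$. So it is nonzero at some basis element $\dot c_y$. By 2.2(i), $\rho$ occurs in $\HH^i(\bar X_{(w,y)})$ for some $i$. Now apply 2.2(i) to the same variety, with $\sigma$ replaced by $1$:
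$$0\ne\sum_i(-1)^i(\rho:\HH^i(\bar X_{(w,y)}))v^i=v^{l(w)+l(y)}\sum_{E'\in\Irr_\delta W}\tr(\Delta c_wc_y,E'_v)(\rho:R_{E'}).$$
Hence some $E'\in\Irr_\delta W$ has $c_wE'_v\ne0$ and $(\rho:R_{E'})\ne0$. By 1.5(c) and 1.5(a), $\bc(\rho)=\bc(E')\le_{LR}w$.\qed

\sub{2.11} \emph{Proof of 2.2(ii).} We first find $w\in\dot W$ such that
\begin{equation}\tag{a}
\dot c_wE_v\ne0\quad\text{and}\quad\dot c_{ww_0}(E\otimes\epsilon)_v\ne0.
\end{equation}
Suppose there is none. Then for each $w$ we can choose one of the two elements $\dot c_w$ and $\dot c_{ww_0}^\dagger\tilde T_{w_0}$ which kills $E_v$. We have $\tilde T_y^\dagger\tilde T_{w_0}=\epsilon(y)\tilde T_{yw_0}$, so by 1.2(a) both elements lie in $\pm\tilde T_w+\sum_yv^{-1}\CC[v^{-1}]\tilde T_y$. The chosen elements thus form a basis of $\CC(v)\otimes\dot H$. This is impossible, as $E_v\ne0$.

Fix $w$ as in (a), and let $(\dot\rho:\dot R_E)\ne0$. Proposition 2.10 gives $\bc(\rho)\le_{LR}w$. By 1.6 it also applies to $\rho^\vee$, $E\otimes\epsilon$ and $ww_0$, and gives
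$$\bc(\rho)w_0=\bc(\rho^\vee)\le_{LR}ww_0.$$
By 1.5(b) this means $w\le_{LR}\bc(\rho)$. So $\bc(\rho)$ is the two-sided cell of $w$, and $w$ was chosen independently of $\rho$.\qed

\sub{2.12} The proof also identifies the cell. Statements 1.5(a) and 1.5(b) hold for the cells of the weighted Coxeter group $(\dot W,l)$; see \cite[\S\S8, 11, 21]{L2}. They show that any $w$ satisfying 2.11(a) lies in the two-sided cell of $\dot W$ whose cell module contains $E_v$. So the cell of $W$ found above is the one described in \cite[2.19(c)]{L3}.

\begin{thebibliography}{DMR}
\bibitem[As]{As} T. Asai, \emph{On the zeta functions of the varieties $X(w)$ of the split classical groups and the unitary groups}, Osaka J. Math. 20 (1983), 21--32.
\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).
\bibitem[De]{De} P. Deligne, \emph{La conjecture de Weil, II}, Publ. Math. IH\'ES 52 (1980), 137--252.
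\bibitem[DL1]{DL1} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976), 103--161.
\bibitem[DL2]{DL2} P. Deligne and G. Lusztig, \emph{Duality for representations of a reductive group over a finite field}, I, J. Algebra 74 (1982), 284--291; II, J. Algebra 81 (1983), 540--545.
\bibitem[DM1]{DM1} F. Digne and J. Michel, \emph{Fonctions $L$ des vari\'et\'es de Deligne--Lusztig et descente de Shintani}, M\'em. Soc. Math. France 20 (1985).
\bibitem[DM2]{DM2} F. Digne and J. Michel, \emph{Groupes r\'eductifs non connexes}, Ann. Sci. \'Ecole Norm. Sup. 27 (1994), 345--406.
\bibitem[DMR]{DMR} F. Digne, J. Michel and R. Rouquier, \emph{Cohomologie des vari\'et\'es de Deligne--Lusztig}, Adv. Math. 209 (2007), 749--822.
\bibitem[GP]{GP} M. Geck and G. Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford Univ. Press, 2000.
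\bibitem[KL]{KL} D. Kazhdan and G. Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. 53 (1979), 165--184.
\bibitem[L1]{L1} G. Lusztig, \emph{Characters of reductive groups over a finite field}, Ann. of Math. Studies 107, Princeton Univ. Press, 1984.
\bibitem[L2]{L2} G. Lusztig, \emph{Hecke algebras with unequal parameters}, CRM Monograph Series 18, Amer. Math. Soc., 2003; revised version, arXiv:math/0208154.
\bibitem[L3]{L3} G. Lusztig, \emph{On the representations of disconnected reductive groups over $F_q$}, arXiv preprint, August 2011.
\bibitem[Ma]{Ma} G. Malle, \emph{Generalized Deligne--Lusztig characters}, J. Algebra 159 (1993), 64--97.
\bibitem[Re]{Re} W. Reeves, \emph{Unipotent representations and the categorical trace of Frobenius}, arXiv:2609.39721.
\bibitem[Sp]{Sp} T. A. Springer, \emph{Quelques applications de la cohomologie d'intersection}, S\'em. Bourbaki 589, Ast\'erisque 92--93 (1982), 249--273.
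\bibitem[vdP]{vdP} A. J. van der Poorten, \emph{Solution de la conjecture de Pisot sur le quotient de Hadamard de deux fractions rationnelles}, C. R. Acad. Sci. Paris 306 (1988), 97--102.
\end{thebibliography}
\end{document}
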